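\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Abstract parabolic equations: a direct proof]{Well-posedness and fundamental solutions for abstract parabolic equations: a direct proof}
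\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Auscher and Baadi on parabolic equations governed by sesquilinear forms that are only measurable in time. It covers their extension of the Lions embedding, well-posedness of the Cauchy problem in an $L^1$ class, existence and uniqueness of the fundamental solution, and the representation of weak solutions. The proof takes place on the given time interval. A spectral cut-off yields the embedding, and the Riesz representation theorem yields existence for all source terms at once. We need no heat operator, no fractional derivative or mollification in time, and no approximating equations. The constants are explicit, and depend neither on the exponents nor on the upper bound of the forms. The homogeneous versions on unbounded intervals follow from the bounded case.
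\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $V\subset H$ be a dense embedding of Hilbert spaces, and let $\cB$ be given at each time by a coercive sesquilinear form on $V$. Lions \cite{Lio57,Lio61} showed that the Cauchy problem for $\partial_tu+\cB u=F$ is well posed in $L^2(V)$ when $F\in L^2(V^\star)$, even if the forms are merely measurable in time. Existence comes from Galerkin approximations or from his variant of the Lax--Milgram lemma, for which we refer to \cite{Sho97,ACE22}. Uniqueness comes from continuity in $H$ and the energy equality, usually obtained by extension and mollification in time. See \cite{Str66} and the historical account in \cite{Kry16}. It is also classical to add to the source a term in $L^1(H)$, see for instance \cite{Tar06}, or terms in mixed Lebesgue spaces in the case of differential operators \cite{LSU68}.

More recent work has dealt with homogeneous norms and with fundamental solutions in the absence of local regularity. Auscher, Monniaux and Portal \cite{AMP19} proved a homogeneous embedding and studied propagators for divergence form equations with complex coefficients. Auscher and Egert \cite{AE23} allowed unbounded lower order terms. Auscher and Baadi \cite{AB25} then built an abstract theory around an arbitrary positive self-adjoint operator $S$ with domain $V$. Their main result has three parts:
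\begin{enumerate}
\item an embedding with an integral identity, for time derivatives involving the terms $S^\beta g$, $0\le\beta\le1$, which interpolate between $L^1(H)$ and $L^2(V^\star)$;
\item well-posedness for such sources, among solutions that satisfy only $u\in L^1(H)$ and $Su\in L^2(H)$;
\item a unique fundamental solution, equal to the evolution family, which represents all these solutions.
\end{enumerate}
Sources of the same kind occur in the stochastic setting of \cite{BGV24}.

The proof in \cite{AB25} starts by constructing spaces of distributions adapted to $S$. The embedding is derived from a study of $\partial_t+S^2$ on $\R$, by the Fourier and Duhamel methods, in a scale of spaces of fractional order in time. Existence starts from Kaplan's hidden coercivity \cite{Kap66}, reaches $L^1$ sources by duality, and reaches initial data by approximating measures. The results are then carried over to half-lines, to segments, to non-injective $S$, and to general cores of test vectors.

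Our purpose is to prove (1)--(3) without these constructions. The obstacle to a direct argument is that, for $\beta<1$, the term $S^\beta g$ does not act on $L^2(V)$. It acts on $L^2(V)\cap L^\infty(H)$, so a bound in $L^\infty(H)$ has to be found first. We need one twice.

For the embedding, boundedness of $u$ is part of the conclusion. We cut off the spectrum of $S$. The truncations of $u$ are absolutely continuous in $H$, hence bounded, and a single estimate shows that they converge uniformly.

For existence, the bound is needed only for smooth test functions. In Lions' argument, the adjoint operator applied to a test function $\varphi$ is paired with $\varphi$. We pair it with $\one_{(\tau,\T)}\varphi$ for every $\tau$. This controls $\sup\|\varphi(\tau)\|$, and the Riesz theorem then handles the initial value and all the sources together. Unlike the classical treatment of $L^1(H)$ sources, this step involves no approximate solutions.

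The tools are known ones, and our contribution is the way they are combined. The closest precedent for our proof of the embedding is due to Krylov, who regularizes in space and obtains a uniformly Cauchy sequence. He does so with resolvents in \cite[Section 2]{Kry13}, for derivatives in $L^2(V^\star)$, and with abstract mollifiers in \cite[Section 3]{Kry16}, where $V\not\subset H$ is allowed. The duality argument for existence is that of Lions \cite[Chapter III]{Lio61}, in the inf-sup form of \cite[Theorem III.2.1]{Sho97} and \cite{ACE22}. That $L^1$ sources are dual to a supremum bound for the backward equation is used in \cite{AB25}, after that equation has been solved. The interpolation inequality, and the passage from the polarized identity to the fundamental solution, follow \cite{AE23,AB25}. We prove all these steps below. We take for granted only the spectral theorem, the Riesz theorem and basic facts on Bochner integrals, including Pettis' theorem that weak measurability implies strong measurability in a separable space \cite{HNVW16}.

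\section{Statement of the results}\label{sec:summary}

Let $S$ be a positive self-adjoint operator, possibly not injective, on a separable complex Hilbert space $H$ with norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$. We equip $V=D(S)$ with the norm $\|v\|_V=(\|v\|^2+\|Sv\|^2)^{1/2}$ and fix a dense subspace $\D$ of $V$. For an open interval $I$, we write $\|\cdot\|_p$ for the norm of $L^p(I;H)$. By convention $S^0=1$ and $2/0=\infty$.

\subsection{The embedding and the integral identity}

A \emph{source} on $I$ is a finite formal sum
\[
F=\sum_j S^{\beta_j}g_j,\qquad \beta_j\in[0,1],\quad g_j\in L^{p_j}(I;H),
\]
where $p_j\in[1,2]$ is the H\"older conjugate of $2/\beta_j$. We regard the decomposition as part of the data, and set
\[
\ip{F(t)}{v}=\sum_j\ip{g_j(t)}{S^{\beta_j}v}\quad(v\in V),\qquad N(F)=\sum_j\|g_j\|_{p_j}.
\]
The right-hand sides $Sf+S^\beta g+h$ of \cite{AB25} are sources with three terms. We write $\partial_tu=F$ if $\ddt\ip{u}{v}=\ip{F}{v}$ in $\cD'(I)$ for every $v\in\D$. The \emph{energy norm} of a function $u$ with values in $V$ almost everywhere is
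\[
E(u)=\max\big(\|u\|_\infty,\|Su\|_2\big).
\]

\begin{thm}[Embedding]\label{thm:embedding}
Let $I$ be any open interval. Suppose that $u\in L^1_{\mathrm{loc}}(I;H)$, that $Su\in L^2(I;H)$, and that $\partial_tu=F$ for a source $F$. Then $u$ has a representative in $C(\bar I;H)$, the function $\ip{F}{u}$ is integrable on $I$, and
\begin{equation}\label{eq:identity}
\|u(\tau)\|^2-\|u(\sigma)\|^2=2\re\int_\sigma^\tau\ip{F}{u}\dd t\qquad(\sigma,\tau\in\bar I).
\end{equation}
Moreover, for all $\alpha\in[0,1]$,
\begin{equation}\label{eq:embedding}
\|S^\alpha u\|_{2/\alpha}\le E(u)\le\|Su\|_2+2N(F)+\inf_{\sigma\in\bar I}\|u(\sigma)\|.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.1]{AB25}, with a constant that no longer depends on $\beta$.

\subsection{The Cauchy problem}

Now let $I=(0,\T)$ be bounded. Let $(B_t)_{t\in I}$ be sesquilinear forms on $V$ such that, for all $v,w\in V$, the function $t\mapsto B_t(v,w)$ is measurable and
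\begin{equation}\label{eq:forms}
|B_t(v,w)|\le M\|v\|_V\|w\|_V,\qquad \re B_t(v,v)+\kappa\|v\|^2\ge\nu\|Sv\|^2,
\end{equation}
where $M,\nu>0$ and $\kappa\ge0$. The forms of \cite[Section 7.3]{AB25} satisfy these conditions for every value of the parameter $\lambda\ge0$ used there. We put $C_\nu=\max(1,\frac1{2\nu})$.

A \emph{weak solution} of $\partial_tu+\cB u=F$ is a function $u\in L^1(I;H)$ with $Su\in L^2(I;H)$ such that
\begin{equation}\label{eq:weak}
\ddt\ip{u}{v}+B_t(u,v)=\ip{F}{v}\quad\text{in }\cD'(I),\qquad v\in\D.
\end{equation}
Each function $\ip{u}{v}$ is then in $W^{1,1}(I)$. We say that $u$ has \emph{initial value} $a\in H$ if, for every $v\in\D$, the continuous representative of $\ip{u}{v}$ equals $\ip{a}{v}$ at $0$. It is the same to require convergence along a sequence of times tending to $0$.

\begin{thm}[Well-posedness]\label{thm:cauchy}
For every $a\in H$ and every source $F$, the equation $\partial_tu+\cB u=F$ has exactly one weak solution with initial value $a$. It belongs to $C(\bar I;H)$, and for all $\sigma,\tau\in\bar I$ and $\alpha\in[0,1]$,
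\begin{gather}
\|u(\tau)\|^2+2\re\int_\sigma^\tau B_t(u,u)\dd t=\|u(\sigma)\|^2+2\re\int_\sigma^\tau\ip{F}{u}\dd t,\label{eq:energy}\\
\|S^\alpha u\|_{2/\alpha}\le E(u)\le C_\nu e^{\kappa\T}\big(\|a\|+2N(F)\big).\label{eq:estimate}
\end{gather}
Furthermore, for every $\varphi\in C^1(\bar I;V)$ with $\varphi(\T)=0$,
\begin{equation}\label{eq:tested}
\int_I\big(-\ip{u}{\varphi'}+B_t(u,\varphi)\big)\dd t=\ip{a}{\varphi(0)}+\int_I\ip{F}{\varphi}\dd t.
\end{equation}
\end{thm}

In \cite{AB25} the test space is $\cD(I;\D)$, with $\D$ continuously embedded in $V$. That formulation implies \eqref{eq:weak} and is implied by \eqref{eq:tested}. Hence Theorem \ref{thm:cauchy} contains \cite[Theorem 2.5]{AB25}.

\subsection{The fundamental solution}

Theorem \ref{thm:cauchy} applies on subintervals. After reversing time, it also applies to $-\partial_t+\cB^\star$, where $\cB^\star$ is given by the forms $B_t^\star(v,w)=\overline{B_t(w,v)}$. The next two definitions are those of \cite{AB25}.

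\begin{defn}[Green operators]
Let $s<t$ in $\bar I$ and $a,b\in H$. We denote by $G(t,s)a$ the value at $t$ of the weak solution of $\partial_tu+\cB u=0$ on $(s,\T)$ with $u(s)=a$. We denote by $\tilde G(s,t)b$ the value at $s$ of the weak solution of $-\partial_t\tilde u+\cB^\star\tilde u=0$ on $(0,t)$ with $\tilde u(t)=b$. Both operators are the identity if $s=t$, and zero if $s>t$.
\end{defn}

\begin{defn}[Fundamental solution]\label{def:FS}
A family $(\Gamma(t,s))_{t,s\in I}$ of bounded operators on $H$ is a fundamental solution if
\begin{enumerate}
\item[(a)] it is uniformly bounded, and $\Gamma(t,s)=0$ for $s>t$;
\item[(b)] $(t,s)\mapsto\ip{\Gamma(t,s)a}{b}$ is a Borel function whenever $a,b\in\D$;
\item[(c)] for $\phi\in\cD(I)$ and $a,b\in\D$, the weak solution $u$ with source $\phi\otimes a$ and initial value $0$ satisfies $\ip{u(t)}{b}=\int_I\phi(s)\ip{\Gamma(t,s)a}{b}\dd s$ for almost every $t$.
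\end{enumerate}
\end{defn}

\begin{thm}[Fundamental solution and representation]\label{thm:FS}\leavevmode
\begin{enumerate}
\item For $s\le r\le t$ in $\bar I$, we have $G(t,s)^*=\tilde G(s,t)$ and $G(t,s)=G(t,r)G(r,s)$.
\item The solution in Theorem \ref{thm:cauchy} is given at every $t\in\bar I$ by
\[
u(t)=G(t,0)a+\sum_j\int_0^tG(t,s)S^{\beta_j}g_j(s)\dd s,
\]
in the sense that, for all $b\in H$ and with absolutely convergent integrals,
\begin{equation}\label{eq:representation}
\ip{u(t)}{b}=\ip{G(t,0)a}{b}+\sum_j\int_0^t\ip{g_j(s)}{S^{\beta_j}\tilde G(s,t)b}\dd s.
\end{equation}
The terms with $\beta_j=0$ are Bochner integrals in $H$.
\item The family $G$ is a fundamental solution, and any other one equals it almost everywhere on $I^2$.
\end{enumerate}
\end{thm}

This is \cite[Theorems 2.8 and 2.9]{AB25}, together with the uniqueness statement that precedes them. The three theorems are proved in Sections \ref{sec:framework}--\ref{sec:parabolic}. Section \ref{sec:unbounded} deduces the versions on $(0,\infty)$ and $\R$. We do not revisit the intermediate results of \cite{AB25} on sources that are general measures or have negative order in time.

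\section{The framework}\label{sec:framework}

\subsection{Sources act on functions of finite energy}

H\"older's inequality for the spectral measure of $v\in V$ gives
\[
\|S^\alpha v\|\le\|Sv\|^\alpha\|v\|^{1-\alpha}\le\|v\|_V,\qquad\alpha\in[0,1].
\]
Consequently $\|S^\alpha u\|_{2/\alpha}\le\|Su\|_2^\alpha\|u\|_\infty^{1-\alpha}$. With H\"older's inequality in time, we obtain
\begin{equation}\label{eq:pairing}
\|S^\alpha u\|_{2/\alpha}\le E(u)\qquad\text{and}\qquad\int_I|\ip{F}{u}|\dd t\le N(F)E(u).
\end{equation}
It also follows that the equations $\partial_tu=F$ and \eqref{eq:weak}, once tested against an element of $\cD(I)$, are continuous in $v\in V$. They therefore hold for all $v\in V$, and the choice of $\D$ plays no further role.

\subsection{Absolutely continuous functions}

Let $I$ be bounded, $w\in L^1_{\mathrm{loc}}(I;H)$ and $k\in L^1(I;H)$, and suppose that $\ddt\ip{w}{v}=\ip{k}{v}$ for all $v\in H$. Letting $v$ run through an orthonormal basis, we see that $w$ equals a primitive of $k$ almost everywhere. This representative satisfies
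\begin{equation}\label{eq:W11}
w\in C(\bar I;H),\qquad\|w(\tau)\|^2-\|w(\sigma)\|^2=2\re\int_\sigma^\tau\ip{k}{w}\dd t.
\end{equation}
The identity is the product rule when $k$ is continuous, and it extends to $k\in L^1(I;H)$ by density.

\subsection{Spectral cut-offs}

The orthogonal projections $P_n=\one_{[0,n]}(S)$, $n\ge1$, map $H$ into $V$ and commute with the powers of $S$. Each $S^\alpha P_n$ with $\alpha\ge0$ is bounded. Since $P_n\to1$ strongly, dominated convergence gives $P_ng\to g$ in $L^p(I;H)$ whenever $g\in L^p(I;H)$ and $p<\infty$. For a source $F$ we set
\[
F_n=\sum_jS^{\beta_j}(P_ng_j).
\]
If $I$ is bounded, $F_n$ is both a source and a function in $L^1(I;H)$, and the two meanings of $\ip{F_n}{v}$ agree.

\section{Proof of the embedding and the integral identity}\label{sec:embedding}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
The length of $I$ does not enter \eqref{eq:embedding}. By exhaustion and \eqref{eq:pairing}, we may thus assume that $I$ is bounded.

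\smallskip\noindent\emph{Step 1: the identity implies the estimate.}
Suppose that $u\in C(\bar I;H)$, so that $E(u)<\infty$, and that \eqref{eq:identity} holds. By \eqref{eq:pairing}, for every $\sigma\in\bar I$,
\[
E(u)^2\le\|Su\|_2^2+\|u(\sigma)\|^2+2N(F)E(u)\le\big(\|Su\|_2+\|u(\sigma)\|+2N(F)\big)E(u).
\]
This gives \eqref{eq:embedding}.

\smallskip\noindent\emph{Step 2: continuity and the identity.}
Let $u_n=P_nu$. Testing $\partial_tu=F$ with $P_nv$, $v\in H$, shows that $u_n$ has derivative $F_n\in L^1(I;H)$. By \eqref{eq:W11} we may take $u_n$ continuous, and Step 1 applies to $u_n-u_m$. Fix $\sigma$ such that $u_n(\sigma)=P_nu(\sigma)$ for all $n$; almost every $\sigma$ has this property. Then
\[
E(u_n-u_m)\le\|(P_n-P_m)Su\|_2+2\sum_j\|(P_n-P_m)g_j\|_{p_j}+\|(P_n-P_m)u(\sigma)\|,
\]
and the right-hand side tends to $0$ as $n,m\to\infty$. Hence $(u_n)$ converges uniformly on $\bar I$. Its limit is a continuous representative of $u$, and $E(u_n-u)\to0$. By \eqref{eq:pairing}, the functions $\ip{F_n}{u_n}=\ip{F}{u_n}$ converge to $\ip{F}{u}$ in $L^1(I)$. So \eqref{eq:W11} for $u_n$ becomes \eqref{eq:identity} in the limit, and Step 1 applies to $u$.
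\end{proof}

The pairs $(u,F)$ in Theorem \ref{thm:embedding} are stable under linear combinations. Polarizing \eqref{eq:identity}, we get for any two such pairs
\begin{equation}\label{eq:polarized}
\ip{u(\tau)}{\tilde u(\tau)}-\ip{u(\sigma)}{\tilde u(\sigma)}=\int_\sigma^\tau\Big(\ip{F}{\tilde u}+\overline{\ip{\tilde F}{u}}\Big)\dd t.
\end{equation}

\section{Parabolic equations on a bounded interval}\label{sec:parabolic}

\subsection{Setup}

Let $I=(0,\T)$ be bounded and assume \eqref{eq:forms}. Approximation by simple functions shows that $t\mapsto B_t(u(t),w(t))$ is measurable for measurable $u,w:I\to V$.

We first check that Theorem \ref{thm:embedding} applies to weak solutions. This needs an argument, because $B_t(u,v)$ may contain a term such as $\ip{u}{Sv}$, while $u$ is only assumed integrable in $H$.

\begin{lem}[Weak solutions have finite energy]\label{lem:apriori}
If $u$ is a weak solution of $\partial_tu+\cB u=F$, then $u\in L^2(I;V)$ and $\cB u$ is a source. Consequently $u\in C(\bar I;H)$ and \eqref{eq:energy} holds.
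\end{lem}

\begin{proof}
For almost every $t$, the Riesz theorem in $V$ provides $z(t)\in V$ such that
\[
B_t(u(t),v)=\ip{Sz(t)}{Sv}+\ip{z(t)}{v}\quad(v\in V),\qquad\|z(t)\|_V\le M\|u(t)\|_V.
\]
The function $z$ is measurable by Pettis' theorem, so $z\in L^1(I;V)$. Testing \eqref{eq:weak} with $P_1v$ shows that $P_1u$ has derivative $F_1-SP_1Sz-P_1z\in L^1(I;H)$. Hence $P_1u$ is bounded. As $\|(1-P_1)u\|\le\|Su\|$, we get $u\in L^2(I;V)$, and then $z\in L^2(I;V)$. Thus $\cB u=S(Sz)+z$ is a source, and we apply Theorem \ref{thm:embedding} to $\partial_tu=F-\cB u$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
For $c\ge0$, replace $u$, $B_t$ and $F$ by $e^{-ct}u$, $B_t+c\ip{\cdot}{\cdot}$ and $e^{-ct}F$. This turns each of \eqref{eq:weak} and \eqref{eq:tested} into an equivalent condition, keeps the initial value, and does not increase $N(F)$.

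\smallskip\noindent\emph{Step 1: the estimate and uniqueness.}
Taking $c=\kappa$ reduces \eqref{eq:estimate} to the case $\kappa=0$. In that case, by Lemma \ref{lem:apriori} and \eqref{eq:pairing}, any weak solution with initial value $a$ satisfies
\[
\|u(\tau)\|^2+2\nu\int_0^\tau\|Su\|^2\dd t\le\|a\|^2+2N(F)E(u)\le\big(\|a\|+2N(F)\big)E(u)
\]
for all $\tau\in\bar I$. Since $E(u)<\infty$, this proves \eqref{eq:estimate}. Uniqueness follows by linearity.

\smallskip\noindent\emph{Step 2: existence.}
Taking $c=\kappa+\nu$, we may assume that $\re B_t(v,v)\ge\nu\|v\|_V^2$. Let $\cV=L^2(I;V)$ and $\Phi=\{\varphi\in C^1(\bar I;V):\varphi(\T)=0\}$. The Riesz theorem defines a linear map $R:\Phi\to\cV$ by
\[
\ip{w}{R\varphi}_{\cV}=\int_I\big(-\ip{w}{\varphi'}+B_t(w,\varphi)\big)\dd t,\qquad w\in\cV.
\]
Choose $w=\one_{(\tau,\T)}\varphi$ and take real parts. This gives
\[
\frac12\|\varphi(\tau)\|^2+\nu\int_\tau^{\T}\|\varphi\|_V^2\dd t\le\|\varphi\|_{\cV}\|R\varphi\|_{\cV},\qquad\tau\in\bar I.
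\]
The case $\tau=0$ yields $\|\varphi\|_{\cV}\le\nu^{-1}\|R\varphi\|_{\cV}$. The general case then yields $\|\varphi\|_\infty^2\le2\nu^{-1}\|R\varphi\|_{\cV}^2$. Hence $E(\varphi)\le2C_\nu\|R\varphi\|_{\cV}$.

Let $\ell(\varphi)$ be the right-hand side of \eqref{eq:tested}. By \eqref{eq:pairing},
\[
|\ell(\varphi)|\le\big(\|a\|+N(F)\big)E(\varphi)\le2C_\nu\big(\|a\|+N(F)\big)\|R\varphi\|_{\cV}.
\]
So $R\varphi\mapsto\ell(\varphi)$ is a well-defined bounded antilinear functional on the subspace $R\Phi$ of $\cV$. By the Riesz theorem on the closure of $R\Phi$, there is $u\in\cV$ with $\ip{u}{R\varphi}_{\cV}=\ell(\varphi)$ for all $\varphi\in\Phi$. This is \eqref{eq:tested}.

Finally, take $\varphi(t)=\theta(t)v$ with $v\in V$. For $\theta\in\cD(I)$ we obtain \eqref{eq:weak}. For $\theta(t)=1-t/\T$, a scalar integration by parts then shows that the initial value of $u$ is $a$. Lemma \ref{lem:apriori} gives continuity and \eqref{eq:energy}.
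\end{proof}

\subsection{Green operators, representation and the fundamental solution}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
By Theorem \ref{thm:cauchy}, the Green operators are linear, $G(\cdot,s)a$ is continuous on $[s,\T]$, $\tilde G(\cdot,t)b$ is continuous on $[0,t]$, and
\begin{equation}\label{eq:greenbounds}
E\big(G(\cdot,s)a\big)\le C_\nu e^{\kappa\T}\|a\|,\qquad E\big(\tilde G(\cdot,t)b\big)\le C_\nu e^{\kappa\T}\|b\|.
\end{equation}
Let $u$ be a weak solution of $\partial_tu+\cB u=F$ on $(s,t)$, and let $\tilde u=\tilde G(\cdot,t)b$. By Lemma \ref{lem:apriori}, the derivatives $F-\cB u$ and $\cB^\star\tilde u$ of these functions are sources, so \eqref{eq:polarized} applies. The terms containing the forms cancel, and we are left with
\begin{equation}\label{eq:green}
\ip{u(t)}{b}=\ip{u(s)}{\tilde G(s,t)b}+\int_s^t\ip{F(r)}{\tilde G(r,t)b}\dd r.
\end{equation}

\smallskip\noindent\emph{Proof of (1).}
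With $F=0$ and $u=G(\cdot,s)a$, formula \eqref{eq:green} is the adjoint relation. The composition rule holds because $G(\cdot,s)a$ and $G(\cdot,r)G(r,s)a$ solve the same Cauchy problem from time $r$ on.

\smallskip\noindent\emph{Proof of (2).}
With $s=0$, formula \eqref{eq:green} is \eqref{eq:representation}. Each integral converges absolutely by \eqref{eq:pairing} and \eqref{eq:greenbounds}. If $h\in L^1(I;H)$, then $\ip{G(t,s)h(s)}{b}=\ip{h(s)}{\tilde G(s,t)b}$ is measurable in $s$. So $s\mapsto G(t,s)h(s)$ is Bochner integrable by Pettis' theorem and \eqref{eq:greenbounds}.

\smallskip\noindent\emph{Proof of (3).}
Property (a) of Definition \ref{def:FS} follows from \eqref{eq:greenbounds}, and (c) is a special case of (2). By (1), the function $(t,s)\mapsto\ip{G(\max(t,s),s)a}{b}$ is separately continuous. It is therefore Borel, being the pointwise limit of its piecewise affine interpolants in $t$, which are jointly continuous. Multiplying it by $\one_{\{s\le t\}}$ gives (b).

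Let $\Gamma$ be another fundamental solution and let $a,b\in\D$. The function $k(t,s)=\ip{(\Gamma(t,s)-G(t,s))a}{b}$ is bounded and Borel. By (c), $\iint k(t,s)\psi(t)\phi(s)\dd s\dd t=0$ for all $\phi,\psi\in\cD(I)$, so $k=0$ almost everywhere. Letting $a$ and $b$ run through a countable subset of $\D$ that is dense in $H$, we conclude that $\Gamma=G$ almost everywhere.
\end{proof}

This completes the proof of the results of Section \ref{sec:summary}.

\section{Unbounded intervals and the homogeneous version}\label{sec:unbounded}

In this section $I$ is $(0,\infty)$ or $\R$, and \eqref{eq:forms} holds on $I$ with $\kappa=0$. The constants in \eqref{eq:estimate} and \eqref{eq:greenbounds} then do not depend on the interval. We write $C_0(\bar I;H)$ for the continuous functions that tend to $0$ at each infinite end of $I$.

\subsection{Global solutions}

By a weak solution on $I$ we mean a weak solution on every bounded subinterval. When $I=\R$, we set $a=0$ and read the initial condition as $\|u(t)\|\to0$ for $t\to-\infty$.

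\begin{thm}[Half-line and real line]\label{thm:global}
For every source $F$ on $I$, the equation $\partial_tu+\cB u=F$ has exactly one weak solution on $I$ with initial value $a$, and $E(u)\le C_\nu(\|a\|+2N(F))$. Theorem \ref{thm:FS} holds on $I$. When $I=\R$, the term $G(t,0)a$ is omitted and the integrals start from $-\infty$.
\end{thm}

\begin{proof}
On $(0,\infty)$, the solutions on the intervals $(0,\T)$ extend one another by uniqueness, and we let $\T\to\infty$ in \eqref{eq:estimate}.

On $\R$, let $u_k$ be the solution on $(-k,\infty)$ with $u_k(-k)=0$, extended by zero. It is a weak solution on $\R$ with source $\one_{(-k,\infty)}F$. For $k>l$, the estimate on $(-k,\infty)$ gives
\[
E(u_k-u_l)\le2C_\nu N\big(\one_{(-k,-l)}F\big),
\]
which tends to $0$ as $l\to\infty$. The limit of $(u_k)$ is a weak solution, tends to $0$ at $-\infty$, and obeys the estimate. For any weak solution tending to $0$ at $-\infty$, we may let $s\to-\infty$ in \eqref{eq:green}, thanks to \eqref{eq:pairing} and \eqref{eq:greenbounds}. This proves the representation, and with it uniqueness. The other parts of the proof of Theorem \ref{thm:FS} are unchanged.
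\end{proof}

\subsection{The homogeneous embedding}

Suppose that $S$ is injective, and let $\dot V$ be the completion of $V$ for the norm $\|Sv\|$. Then $S$ extends to a unitary map from $\dot V$ onto $H$. The projections $Q_n=\one_{[1/n,n]}(S)$ tend strongly to $1$, and $\D_0=\bigcup_nQ_nH$ is dense in $V$. For $w\in\dot V$ and $v\in\D_0$ we put $\ip{w}{v}=\ip{Sw}{S^{-1}v}$, which is the inner product of $H$ when $w\in V$.

Taking $\D=\D_0$, our equations and the initial condition at $0$ now make sense for $u\in L^2(I;\dot V)$. The test vectors $\bigcap_{\alpha\in\R}D(S^\alpha)$ of \cite{AB25} form a space between $\D_0$ and $V$. So the comment after Theorem \ref{thm:cauchy} applies here too.

\begin{prop}[Homogeneous embedding]\label{prop:homogeneous}
Let $u\in L^2(I;\dot V)$ satisfy $\partial_tu=F$ for a source $F$. Then $u(t)\in V$ almost everywhere, and $u$ has a representative in $C_0(\bar I;H)$. In particular, \eqref{eq:identity} and \eqref{eq:embedding} hold, and the infimum in \eqref{eq:embedding} is zero.
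\end{prop}

\begin{proof}
Let $u_n=S^{-1}Q_nSu\in L^2(I;V)$. Since $\ip{u_n}{v}=\ip{u}{Q_nv}$, we have $\partial_tu_n=\sum_jS^{\beta_j}(Q_ng_j)$, and Theorem \ref{thm:embedding} applies to $u_n$. By \eqref{eq:identity}, the integrable function $\|u_n(t)\|^2$ has a limit at each infinite end of $I$. This limit must be $0$, so $u_n\in C_0(\bar I;H)$. Now \eqref{eq:embedding} gives
\[
E(u_n-u_m)\le\|(Q_n-Q_m)Su\|_2+2\sum_j\|(Q_n-Q_m)g_j\|_{p_j}\longrightarrow0.
\]
Let $w\in C_0(\bar I;H)$ be the uniform limit of $(u_n)$. For almost every $t$ we also have $Su_n(t)\to Su(t)$. As $S$ is closed, $w(t)\in V$ and $Sw(t)=Su(t)$, that is, $w(t)=u(t)$ in $\dot V$.
\end{proof}

\subsection{The homogeneous equation}

\begin{cor}[Well-posedness in the homogeneous class]\label{cor:homogeneous}
Suppose that $S$ is injective and that $|B_t(v,w)|\le M\|Sv\|\|Sw\|$, so that $B_t$ extends to $\dot V$. Then the solution in Theorem \ref{thm:global} belongs to $C_0(\bar I;H)$. If $I=(0,\infty)$, it is the only solution in $L^2(I;\dot V)$ with initial value $a$. If $I=\R$, it is the only solution in $L^2(\R;\dot V)$.
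\end{cor}

\begin{proof}
The solution in Theorem \ref{thm:global} lies in $L^2(I;\dot V)$. Let $u$ be any solution in this space. By the theorems of Riesz and Pettis, $B_t(u(t),v)=\ip{z(t)}{Sv}$ for some $z\in L^2(I;H)$. Thus $\partial_tu=F-Sz$ is a source, and $u\in C_0(\bar I;H)$ by Proposition \ref{prop:homogeneous}. So $u$ belongs to the uniqueness class of Theorem \ref{thm:global}.
\end{proof}

By \eqref{eq:tested}, the function $G(\cdot,s)a$ solves $\partial_tu+\cB u=\delta_s\otimes a$ on $\R$ for any $a\in H$. The corollary shows that it is the only solution in $L^2(\R;\dot V)$. Hence our Green operators agree with those of \cite[Section 6.3]{AB25}.

\begin{rem}[Inhomogeneous norms]
Let $\tilde S=(1+S^2)^{1/2}$, which is injective and has domain $V$. The operator $\tilde S^\beta-S^\beta$ is bounded for $\beta\in[0,1]$. So on bounded intervals $S$ and $\tilde S$ have the same sources and, by Lemma \ref{lem:apriori}, the same weak solutions. If $\re B_t(v,v)\ge\nu\|v\|_V^2$ on $(0,\infty)$, we may apply Theorem \ref{thm:global} and Corollary \ref{cor:homogeneous} to $\tilde S$. This gives case (b) of \cite[Section 7.3]{AB25}, including the decay at infinity.
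\end{rem}

\begin{rem}[Fractional regularity in time]
For $F=S^\beta g$ with $0<\beta\le1$, it is also noted in \cite[Section 6.7]{AB25} that the solution in Corollary \ref{cor:homogeneous} extends to $\R$ with $|\tau|^{(1+\beta)/2}S^{-\beta}\hat u\in L^2(\R;H)$. This can be recovered afterwards. If $I=(0,\infty)$, extend $u$ evenly and $g,z$ oddly. Then $\partial_tu+S^2u=S^\beta g+Sf$ on $\R$, where $f=Su-z\in L^2(\R;H)$. Apply $Q_n$ and the Fourier transform in time. Since $|i\tau+\lambda^2|\ge\max(|\tau|,\lambda^2)$ for $\lambda>0$, we get
\[
|\tau|^{(1+\beta)/2}\|S^{-\beta}Q_n\hat u(\tau)\|\le|\tau|^{(\beta-1)/2}\|\hat g(\tau)\|+\|\hat f(\tau)\|.
\]
The right-hand side is square integrable by Plancherel's theorem and, when $\beta<1$, the Hardy--Littlewood--Sobolev inequality: the Riesz potential of order $(1-\beta)/2$ maps $L^{2/(2-\beta)}(\R;H)$ into $L^2(\R;H)$. Monotone convergence as $n\to\infty$ gives the claim.
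\end{rem}

\end{document}
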